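\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\parskip=\medskipamount

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\widehat{\mathbb{K}}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\tk}{\tilde{\kappa}}
\newcommand{\Tang}{\mathit{Tang}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Khovanov homology and immersed cobordisms]
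{A Short Proof that Khovanov Homology Extends to Immersed Surface Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carter, Cooper, Khovanov and Krushkal proved that Khovanov homology is
functorial, up to sign, for oriented surfaces with double points. We deduce
their theorem directly from the embedded case, using a degree count in the
homology of the Hopf link and the fact that arcs in a $4$-ball can be
straightened. Neither new movie moves nor the sweep-around property is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

An oriented surface embedded in $\RR^3\times I$ gives a map between the
Khovanov homology groups of its two ends \cite{Kho00}. Jacobsson \cite{Jac04},
Khovanov \cite{Kho06a} and Bar-Natan \cite{BN05} showed that this map is an
isotopy invariant up to sign. A generic map of a surface to $4$-space is not an
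embedding, however. It has transverse double points, which look like the origin in
\[
Z=\{(w,z): wz=0\}\subset\CC^2
\]
and appear in a movie as crossing changes. Carter, Cooper, Khovanov and Krushkal
\cite{CCKK} attached chain maps $A$ and $B$ to the two crossing changes and
proved the following.

\begin{introthm}
An oriented link cobordism with double points induces a homogeneous map on
Khovanov homology. Up to sign, this map depends only on the isotopy class of the
cobordism, and it respects composition.
\end{introthm}

The full statement concerns tangles. Let $\Tang^4_b$ be the $2$-category of
finite sets of signed points in the plane with total sign zero, oriented tangles
between them, and isotopy classes rel boundary of embedded oriented cobordisms.
Allowing double points gives a larger $2$-category $\Tang^4_{\times,b}$.
Khovanov's construction is a $2$-functor $\kappa:\Tang^4_b\to\KK$, where $\KK$ is
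a $2$-category of complexes and homogeneous chain maps, the latter taken up to
homotopy and sign.

\begin{introthm}[Main theorem, \cite{CCKK}]
There is a unique $2$-functor $\tk:\Tang^4_{\times,b}\to\KK$ which extends
$\kappa$, sends the change of a positive crossing into a negative one to $A$, and
sends the opposite change to $B$. This holds for the ordinary theory over $\ZZ$
and for the equivariant theory over $\ZZ[h,t]$.
\end{introthm}

The first theorem is the case of tangles without endpoints. The proof in
\cite{CCKK} classifies the movie moves of immersed surfaces and checks each of
them. A second route, due to Ren, Sullivan, Wedrich, Willis and Zhang
\cite{RSWWZ}, runs the Hopf link of each double point along an arc to the
boundary. It relies on the sweep-around theorem of \cite{MWW22} to show that the
arcs do not matter, and then computes the resulting map on a movie.

Our purpose is to give a simpler proof. We borrow the arcs from \cite{RSWWZ}.
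They turn an immersed surface into an embedded one with extra incoming Hopf
links, and we evaluate its map on a class $\eta$ in the homology of each of these
links. The theorem then follows from three observations.

\begin{enumerate}
\item The class $\eta$ generates the top $q$-degree of its homological degree. It
is therefore preserved, up to sign, when the Hopf link moves past a strand. So an
arc along which time increases has no effect on the map.
\item Arcs in dimension four neither knot nor link. Given \emph{two} choices of
arcs, one ambient isotopy makes time increase along all of them. The surface is
dragged into a complicated position, but the embedded theorem takes care of that.
\item Degrees force the maps of the crossing changes to be integer multiples of
$A$ and $B$. The multiples are $\pm1$ because $\eta$ is not divisible.
\end{enumerate}

Like both earlier approaches, we take functoriality for embedded surfaces as
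given. We never need the formula for a Reidemeister map.

{\bf Organization.}
\S\ref{sec-review} recalls the embedded theorem and the homology of the Hopf
link. \S\ref{sec-extension} defines $\tk$, discusses earlier work, and proves the
main theorem. The proof uses one topological statement, observation (2), which is
established in \S\ref{sec-tails}.

\section{Review of Khovanov homology}\label{sec-review}

Set $I=[0,1]$. Tangles lie in $M=(\RR\times I)\times\RR$. They are oriented and
project generically to the strip $\RR\times I$, and we use the same letter for a
tangle and its diagram. Cobordisms lie in $W=M\times I$. The last coordinate is
\emph{time}, and $M\times 0$ is the \emph{bottom}. A cobordism $F:T\to T'$ is a
compact oriented surface which is a product near $\partial W$ and is embedded
except at finitely many transverse double points, its \emph{nodes}. Isotopies are
ambient and compactly supported in the interior of $W$; we denote them by
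$\simeq$. Corners are rounded when convenient.

By general position, every cobordism is isotopic to a \emph{movie}: a composite
of planar isotopies, Morse moves, Reidemeister moves, and one crossing change for
each node. Indeed, at a generic node time is regular on both sheets, the two
strands project to transverse arcs, and nothing else happens at that moment.

\subsection{The embedded theory}

Let $R=\ZZ[h,t]$, or let $R=\ZZ$ and $h=t=0$. A circle is assigned the Frobenius
algebra $V=R[X]/(X^2-hX-t)$, with counit $\epsilon(1)=0$, $\epsilon(X)=1$. The
elements $1,X\in V$ have $q$-degrees $1,-1$, and the scalars $h,t$ have
$q$-degrees $-2,-4$. Bidegrees are written with the homological degree first.

A tangle $T$ has a complex $\br{T}$ over Bar-Natan's category of crossingless
diagrams and dotted surfaces \cite{BN05,Kho06b}. These complexes are the
$1$-morphisms of $\KK$. For crossingless diagrams $D,D'$ without circles,
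$\Hom(D,D')$ is a free $R$-module. A basis is obtained by filling each circle of
$D\cup D'$ with a disk carrying at most one dot. A dot is written $X$ and has
$q$-degree $-2$. The complexes of a positive and a negative crossing are
\[
C^+=\bigl(q\,O\longrightarrow q^2E\bigr),\qquad
C^-=\bigl(q^{-2}E\longrightarrow q^{-1}O\bigr).
\]
Here $O$ is the oriented smoothing, placed in homological degree $0$, $E$ is the
other smoothing, and the arrows are saddles.

Call a collection of subsets of $M$ \emph{free} for $T$ if they project into
disjoint disks which miss the diagram of $T$. If a link $L$ is free for $T$, then
$\br{T\sqcup L}=\br{T}\otimes_R\CKh(L)$.

From now on, equations between chain maps hold up to homotopy and an overall sign.
The next theorem is our only substantial input.

\begin{theorem}[{\cite[Theorems 4 and 5]{BN05}; see also
\cite{Jac04,Kho06a,Kho06b}}]\label{thm-embedded}
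An embedded cobordism $G:T\to T'$ induces a chain map $\kappa(G):\br{T}\to\br{T'}$
of bidegree $(0,\chi(G)-|\partial T|/2)$, with the following properties.
\begin{enumerate}
\item It depends only on the isotopy class of $G$, and $\kappa$ preserves
identities and composition.
\item \emph{(Locality.)} Planar isotopies induce the tautological
identifications, and $\kappa$ takes planar composition of cobordisms to the
tensor product of maps. In particular, if $G$ is a product outside the part
lying over a disk $U$, then $\kappa(G)=\kappa(G|_U)\otimes1$.
\end{enumerate}
\end{theorem}

By (1), the trace of an isotopy of tangles induces a homotopy equivalence of
bidegree $(0,0)$.

\begin{example}\label{ex-hopf}
Let $H_\pm$ be the Hopf link with linking number $\pm1$. Up to shifts, the
complex of its two-crossing diagram is
\[
V\otimes V\xrightarrow{\ (m,m)\ }V\oplus V\xrightarrow{\ (\Delta,-\Delta)\ }V\otimes V,
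\]
where $m$ and $\Delta$ are the product and coproduct. Thus
\[
\Kh^{2}(H_+)=q^4\coker\Delta,\qquad \Kh^{-2}(H_-)=q^{-4}\ker m .
\]
For both choices of $R$, the top nonzero $q$-degree of each of these two groups
is infinite cyclic. The generators are
\[
\eta_+=1\otimes1\ \text{ in bidegree }(2,6),\qquad
\eta_-=X\otimes1-1\otimes X\ \text{ in bidegree }(-2,-4).
\]
This description determines $\eta_\pm$ up to sign for any diagram of $H_\pm$.
\end{example}

If $L$ is a union of Hopf links which are free for $T$, tensoring with these
classes gives a map
\[
\eta_L:\br{T}\longrightarrow\br{T\sqcup L}.
\]

\section{Extending Khovanov homology over double points}\label{sec-extension}

\subsection{The chain map of an immersed cobordism}\label{ssec-maps}

We first recall the two maps in the main theorem. Write $X_1,X_2\in\End(E)$ for
the dots on the two arcs of $E$.

\begin{definition}[{\cite[Definition 3.1]{CCKK}}]\label{def-AB}
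The map $A:C^+\to C^-$ has the single nonzero component
$X_1-X_2:q^2E\to q^{-2}E$. The map $B:C^-\to C^+$ has the single nonzero
component $1:q^{-2}E\to q^2E$. Their bidegrees are $(-2,-6)$ and $(2,4)$.
\end{definition}

Our definition of $\tk$ does not mention these maps. It starts from a model of a
node. Give $Z$ its complex orientation, which is preserved by the swap
$\rho(w,z)=(z,w)$. The swap fixes the real line through $(1,1)$, which meets $Z$
only at the origin, and acts as a half-turn on the orthogonal $\RR^3$. Take this
line as the vertical axis. Identify the unit ball $D^4\subset\CC^2$ with the box
$D^3\times[\frac12,1]$ so that $\rho$ becomes a half-turn of the factor $D^3$,
and so that the top face covers all of $\partial D^4$ except a small cap about
the south pole. Then $Z\cap D^4$ becomes a $\rho$-invariant pair of disks $N$.
Near the top face it is a product $H\times(1-\varepsilon,1]$, where
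$H\subset D^3$ is a Hopf link.

\begin{definition}\label{def-tail}
A \emph{tail} for $F:T\to T'$ is an embedding $e:D^3\times I\to W$, of either
orientation, such that $e^{-1}(F)=N$ as oriented surfaces. We require that it
meet $\partial W$ only in its \emph{foot} $e(D^3\times0)\subset M\times0$ and be
a product near there. Its \emph{head} is its restriction to
$D^3\times[\frac12,1]$, and its \emph{core} is the arc $e(0\times I)$. A
\emph{system} of tails consists of disjoint tails $e_1,\dots,e_n$, one through
each node, whose feet are free for $T$.
\end{definition}

Systems exist, with any prescribed free balls as feet. Take small heads, join
them to the feet by disjoint arcs missing $F$, and thicken the arcs. The
\emph{sign} of a node is the linking number of $e(H\times0)$. It depends only on
whether $e$ preserves orientation, that is, on the intersection number of the two
sheets.

\begin{definition}\label{def-map}
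\emph{Drilling} $F$ along a system of tails replaces each $e_i(N)$ by
$e_i(H\times I)$. The result is an embedded cobordism $G:T\sqcup L\to T'$, where
$L$ is the union of the Hopf links $e_i(H\times0)$. Set
\[
\tk(F)=\kappa(G)\circ\eta_L:\br{T}\longrightarrow\br{T'} .
\]
\end{definition}

Suppose that $F$ has $n_\pm$ nodes of sign $\pm$, and let $\chi(F)$ be the Euler
characteristic of the abstract surface. Then $\chi(G)=\chi(F)-2n$, so $\tk(F)$
has bidegree
\begin{equation}\label{eq-degree}
\bigl(2n_+-2n_-,\ \ \chi(F)-|\partial T|/2+4n_+-6n_-\bigr).
\end{equation}

\subsection{Relation to earlier work}\label{ssec-related}

\begin{enumerate}
\item The main theorem, and the observation that $A$ and $B$ correspond to
extremal classes in the homology of the Hopf link, are due to Carter, Cooper,
Khovanov and Krushkal \cite{CCKK}; the equivariant case is their Remark 3.9. An
exposition of their proof appears in \cite[\S10]{Ham26}. Their list of movie
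moves \cite[Theorem 4.1]{CCKK} is of independent interest. We neither use it nor
reprove it. For earlier appearances of the two maps, in work of Weng and of Ito
and Yoshida, see \cite[\S3.2]{CCKK}.

\item The construction in Definition \ref{def-map} is that of
\cite[Appendix A]{RSWWZ}, as explained in \cite[\S3.2]{CCKK}, and it comes from
skein lasagna theory \cite{MWW22}, \cite[Example 3.7]{MWW24}. That approach works
with $\mathfrak{gl}_2$ foams and also fixes the sign, which we do not attempt.
Our contribution is to replace the sweep-around theorem by Lemma \ref{lem-tube}
and Theorem \ref{thm-straight}, and the computation on a movie by the
divisibility argument of Proposition \ref{prop-AB}.

\item Imori, Sano, Sato and Taniguchi \cite{ISST} associate a crossing change map
to every class in the homology of the Hopf link. They prove isotopy invariance
for homogeneous classes by means of the movie moves of \cite{CCKK}.

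\item Comparing two maps inside an infinite cyclic group is the method of
Khovanov \cite{Kho06a} and Bar-Natan \cite{BN05}, and it is also used in
\cite{CMW09,CCKK}. Lemma \ref{lem-tube} is close in spirit to the theorem of
Gujral and Levine \cite{GL20} that the map of a cobordism between split links
does not detect linking between its components. We need only the value on
$\eta$, and for this a degree count suffices.
\end{enumerate}

\subsection{Checking invariance and functoriality}\label{ssec-check}

The first lemma contains all the algebra needed for invariance.

\begin{lemma}\label{lem-rigid}
Let $\alpha$ be a crossingless diagram in a disk, either empty or a single arc.
Let $L$ and $L'$ be Hopf links, each free for $\alpha$, and let $J$ be the trace
of an isotopy rel boundary from $\alpha\sqcup L$ to $\alpha\sqcup L'$. Then
$\kappa(J)\circ\eta_L=\eta_{L'}$.
\end{lemma}

\begin{proof}
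The complex of maps from $\br{\alpha}$ to $\br{\alpha\sqcup L}$ is
$\End(\alpha)\otimes_R\CKh(L)$, and $\End(\alpha)$ is $R$ or $R\oplus RX$. Its
homology is therefore $\Kh(L)$ or $\Kh(L)\oplus q^{-2}\Kh(L)$. By Example
\ref{ex-hopf}, the second summand vanishes in the bidegree of $\eta_L$. So the
homotopy classes of maps of this bidegree form an infinite cyclic group,
generated by $\eta_L$. The same holds for $L'$. Composition with the homotopy
equivalence $\kappa(J)$ is an isomorphism between these groups, so it takes a
generator to a generator.
\end{proof}

Call an embedding of $D^3\times[a,b]$ in $W$ \emph{level} if time is a function
of the second coordinate with positive derivative. Let $F:T\to T'$ be embedded.
Consider disjoint level embeddings $e_i:D^3\times I\to W\setminus F$ which run
from the bottom to the top, and whose ends are free for $T$ and for $T'$. We call
$\tau=\bigcup_i e_i(H\times I)$ a family of \emph{Hopf tubes} for $F$. The tubes
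may wind around $F$ and around each other in any way.

\begin{lemma}\label{lem-tube}
If $\tau:L\to L'$ is a family of Hopf tubes for $F$, then
\[
\kappa(F\cup\tau)\circ\eta_L=\eta_{L'}\circ\kappa(F).
\]
\end{lemma}

\begin{proof}
By induction we may assume that there is one tube, counting the others as part of
$F$. Its core is a point moving in $M$. Put $F$ and the core in general position.
Then $F$ is a movie, and the projection of the point is off the diagram at the
time of each Morse or Reidemeister move. It meets the diagram at finitely many
other times, each time crossing one strand transversely. Now make the tube very
thin away from its ends. Up to isotopy, $F\cup\tau$ becomes a composite of planar
isotopies and of pieces of two kinds:
\begin{enumerate}
\item[(a)] $F$ makes a Morse or Reidemeister move over a disk, while the Hopf
link is at rest and projects outside that disk;
\item[(b)] $F$ is at rest, while the Hopf link moves from one free position to
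another over a disk which contains at most one arc of the diagram and no crossing.
\end{enumerate}
Shrinking and turning the Hopf link fall under (b). The desired identity is
preserved by composition. It holds for planar isotopies and for (a) by locality,
and for (b) by locality and Lemma \ref{lem-rigid}.
\end{proof}

\begin{prop}\label{prop-functor}
The map $\tk(F)$ depends only on the isotopy class of $F$. It defines a
$2$-functor extending $\kappa$.
\end{prop}

\begin{proof}
Let $G:T\sqcup L\to T'$ and $G':T\sqcup L'\to T'$ be obtained by drilling two
isotopic cobordisms along any systems of tails. Theorem \ref{thm-straight} below
gives
\[
G\simeq G_1\circ(F_0\cup\tau),\qquad G'\simeq G_1\circ(F_0\cup\tau'),
\]
where $F_0$ and $G_1$ are embedded, and $\tau:L\to L_0$ and $\tau':L'\to L_0$ are
families of Hopf tubes for $F_0$. By Theorem \ref{thm-embedded} and Lemma
\ref{lem-tube},
\[
\kappa(G)\circ\eta_L=\kappa(G_1)\circ\eta_{L_0}\circ\kappa(F_0)
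=\kappa(G')\circ\eta_{L'} .
\]
This proves invariance. If $F$ is embedded there are no tails, and
$\tk(F)=\kappa(F)$.

For composition in time, let $F_1:T\to T'$ and $F_2:T'\to T''$ have drilled
surfaces $G_1,G_2$, with Hopf links $L_1,L_2$. Choose the feet for $F_2$ far out
in the strip, beyond the projections of $F_1$ and its tails. Prolonging the tails
of $F_2$ straight down gives a system for $F_2\circ F_1$, with drilled surface
$G_2\circ(G_1\sqcup(L_2\times I))$. By locality,
\begin{align*}
\tk(F_2\circ F_1)
&=\kappa(G_2)\circ(\kappa(G_1)\otimes1)\circ\eta_{L_1\sqcup L_2}\\
&=\kappa(G_2)\circ\eta_{L_2}\circ\kappa(G_1)\circ\eta_{L_1}
=\tk(F_2)\circ\tk(F_1).
\end{align*}
For composition in the direction of the tangles, place systems for the two
factors side by side. The drilled surface is the composite of the two drilled
surfaces, and locality gives $\tk(F_1\otimes F_2)=\tk(F_1)\otimes\tk(F_2)$.
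\end{proof}

\begin{prop}\label{prop-AB}
In any diagram, $\tk$ sends a change of a positive crossing into a negative one
to $A\otimes1$, and the opposite change to $B\otimes1$.
\end{prop}

\begin{proof}
Let $c_\pm$ be the change, over a small disk, which ends at a crossing of sign
$\pm$. Fix a tail for $c_\pm$ lying over that disk. Definition \ref{def-map}
gives a chain map $\theta_\pm:C^\mp\to C^\pm$. The same tail can be used in any
larger diagram, so by locality the crossing change there induces
$\theta_\pm\otimes1$.

Let $N_\pm:\emptyset\to H_\pm$ be the pair of disks $N$ or its mirror image,
placed in $W$ by a level embedding of $D^3\times I$ and continued to the top as a
product. That embedding is a tail, and the drilled surface is $H_\pm\times I$.
Hence $\tk(N_\pm)=\eta_\pm$. A movie of $N_\pm$ contains exactly one crossing
change. It is $c_\pm$, because the linking number of the slices of the two disks
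passes from $0$ to $\pm1$. So the node of $c_\pm$ has sign $\pm$, and Proposition
\ref{prop-functor} gives
\begin{equation}\label{eq-factor}
\eta_\pm=\kappa(F_2)\circ(\theta_\pm\otimes1)\circ\kappa(F_1)
\end{equation}
for some embedded cobordisms $F_1$ and $F_2$.

By \eqref{eq-degree}, $\theta_+$ has bidegree $(2,4)$. Its only possible
component is an endomorphism of $E$ of degree $0$, so $\theta_+=kB$ for an
integer $k$. Similarly $\theta_-$ has bidegree $(-2,-6)$, and its only possible
component is an endomorphism $aX_1+bX_2+ch$ of $E$, with $a,b,c\in\ZZ$. Since
$\theta_-$ is a chain map, the composite with the saddle $S:E\to O$ vanishes:
\[
(a+b)XS+chS=0 .
\]
The maps $S$ and $XS$ form a basis of $\Hom(E,O)$. Thus $a+b=0$ and $ch=0$, so
$\theta_-=kA$ for an integer $k$.

In either case \eqref{eq-factor} shows that $\eta_\pm$ is divisible by $k$. It
generates an infinite cyclic group in its bidegree, so $k=\pm1$.
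\end{proof}

\begin{proof}[Proof of the main theorem]
Propositions \ref{prop-functor} and \ref{prop-AB} give existence, for both
choices of $R$. Uniqueness holds because every cobordism is isotopic to a movie.
\end{proof}

\section{Tails of immersed surface cobordisms}\label{sec-tails}

It remains to prove the topological statement used in Proposition
\ref{prop-functor}. We need only general position, isotopy extension, and the
uniqueness of tubular neighborhoods and of embedded balls; see
\cite[Chapters 3, 4 and 8]{Hir76}.

The following operations do not change the isotopy class of a drilled surface:
\begin{enumerate}
\item[(i)] applying an ambient isotopy to $F$ and its tails together;
\item[(ii)] deforming the system of tails, keeping it fixed near the feet and
near $N$;
\item[(iii)] replacing a tail $e$ by $e\circ\rho$.
\end{enumerate}
In (iii) the surface does not change at all, since $N$ and $H$ are
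$\rho$-invariant.

\subsection{Matching the heads}

\begin{lemma}\label{lem-heads}
Let $(e_i)$ and $(e_i')$ be systems of tails for $F$. After some of the $e_i'$
are replaced by $e_i'\circ\rho$, there is an ambient isotopy which preserves $F$
and carries the head of each $e_i'$ to the head of $e_i$.
\end{lemma}

\begin{proof}
Regard the two heads at a node as embeddings $\varphi,\varphi':D^4\to W$, each
pulling $F$ back to $Z\cap D^4$. The germ $f=\varphi^{-1}\varphi'$ at the origin
preserves the oriented surface $Z$. Since $Z$ is a cone, so do the germs
$v\mapsto f(uv)/u$, and as $u\to0$ they deform $f$ to its derivative. The
derivative either preserves the two oriented planes of $Z$ or exchanges them.
After composing $\varphi'$ with $\rho$ if necessary, it lies in the connected
group $GL_2^+(\RR)\times GL_2^+(\RR)$. So there is a smooth path $f_u$ of germs
preserving $Z$, from $f$ to the identity.

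For small $\varepsilon$, the maps $v\mapsto\varphi(f_u(\varepsilon v))$ form a
path of heads from $\varphi'(\varepsilon\,\cdot)$ to
$\varphi(\varepsilon\,\cdot)$. Rescaling joins its ends to $\varphi'$ and
$\varphi$. Do this at all nodes at once, with $\varepsilon$ so small that the
heads at different nodes stay disjoint. The velocity of the resulting path is
tangent to the sheets of $F$. A partition of unity extends it to a time-dependent
vector field which is tangent to the sheets and compactly supported in the
interior of $W$. Its flow is the required isotopy.
\end{proof}

\subsection{The straightening theorem}

\begin{theorem}\label{thm-straight}
Let $G$ and $G'$ be obtained by drilling isotopic cobordisms $F,F':T\to T'$ along
any systems of tails. Then there are embedded cobordisms $F_0:T\to T_0$ and
$G_1:T_0\sqcup L_0\to T'$, and two families $\tau,\tau'$ of Hopf tubes for $F_0$,
both ending at $L_0$, such that
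\[
G\simeq G_1\circ(F_0\cup\tau),\qquad G'\simeq G_1\circ(F_0\cup\tau').
\]
\end{theorem}

\begin{proof}
By (i) we may assume that $F'=F$. By Lemma \ref{lem-heads}, (i) and (iii), we may
assume that the two systems have the same heads. From now on every ambient
isotopy is applied to $F$ and to both systems.

The heads are disjoint balls in the interior of $W$, so an ambient isotopy
carries them to any other disjoint balls with the same orientations. Make them
level, beginning at time $\frac13$ and meeting $F$ only after time $\frac23$.

Let $Y$ be the union of the heads and a thin collar of the bottom. Time increases
along each of the $2n$ cores while it is in $Y$. The rest of the core is one arc
in $W\setminus Y$, running from the collar to the base of a head. Perturb the
tails slightly, as in (ii) and without altering the heads after time $\frac12$,
so that these $2n$ arcs have disjoint closures.

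Since $W\setminus Y$ is simply connected, the arcs are homotopic rel their ends
to disjoint arcs along which time increases. A generic homotopy of disjoint arcs
in a $4$-manifold is an isotopy, because $1+1+1<4$. It extends to an ambient
isotopy fixing $Y$. After this isotopy, time increases along every core of both
systems.

The portion of each tail between its foot and the slice of its head at time
$\frac12$ is a tubular neighborhood of its core in $W\setminus F$. The time
slices are transverse to that core. By uniqueness of tubular neighborhoods, a
deformation as in (ii) makes this portion level.

Both systems are now level, they coincide after time $\frac12$, and all nodes
occur after time $\frac23$. Fix a time $s_0$ between $\frac12$ and $\frac23$.
Near that time, perturb the picture and make both systems thin in the same way.
Then the slice $T_0$ of $F$ at $s_0$ has a generic projection, and the slices of
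the tails are free for it. Cut at $s_0$. After that time $G$ and $G'$ agree; call
this part $G_1$. Before it they consist of the same embedded part $F_0$ of $F$,
together with two families of Hopf tubes.
\end{proof}

\end{document}
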